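\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Mustata{Musta\c{t}\u{a}}
\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\C{{\mathbf C}}
\def\A{{\mathbf A}}
\def\Gm{{\mathbf G}_m}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\fra{\mathfrak{a}}
\def\de{\partial}
\def\GR{{\rm GR}}
\def\Gr{{\rm Gr}}
\def\ord{{\rm ord}}

\begin{document}

\title[Multiplier modules and $V$-filtrations via a weighted deformation]{Multiplier modules and $V$-filtrations via a weighted deformation to the normal cone}
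\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14F10, 14B05, 14F18}

\begin{abstract}
We give a short proof of Dirks' theorem that the multiplier modules of an ideal on an irreducible variety are cut out by the $V$-filtration on the lowest Hodge piece of the intersection complex. A weighted deformation to the normal cone turns membership in either side into the same condition: that one explicit differential form is locally square integrable. No $V$-filtration is computed on a resolution or pushed forward from one. The theorems of Budur--Saito and Budur--\Mustata--Saito are obtained as special cases.
\end{abstract}

\maketitle

\section{Introduction}

An ideal on a smooth complex variety gives rise to two filtrations of the structure sheaf. One consists of the multiplier ideals, and the other is induced by the $V$-filtration of Kashiwara and Malgrange. They agree up to a convention at the jumps, by a theorem of Budur and Saito \cite{BS} for principal ideals and of Budur, \Mustata\ and Saito \cite{BMS} in general. Dirks \cite{Dirks} extended this comparison to singular varieties. The purpose of this note is to give a simpler proof of his theorem.

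Let $X$ be a reduced and irreducible closed subvariety, of dimension $n$, of a smooth complex variety $Y$. Let $(\cM,F)$ be the filtered right $\cD_Y$-module of the intersection complex Hodge module ${\rm IC}_X^H$. Suppose that $f_1,\dots,f_r\in\cO_Y(Y)$ generate a non-zero ideal $\fra\subseteq\cO_X$. We write $\Gamma\colon Y\to Y\times\A^r_t$ for their graph, and $V^\bullet\Gamma_+\cM$ for the $V$-filtration along $Y\times\{0\}$. By a result of Saito,
\begin{equation}\label{eq-intro}
F_{-n}\Gamma_+\cM=F_{-n}\cM=\omega_X^\GR
\end{equation}
is the Grauert--Riemenschneider sheaf. This sheaf also contains the multiplier modules $\cJ(\omega_X,\fra^\alpha)$, so the following statement makes sense.

\begin{thm}[{\cite[Thm.~1.1]{Dirks}}]\label{thm-main}
For every $\lambda>0$ and $0<\varepsilon\ll1$,
\[ \cJ(\omega_X,\fra^{\lambda-\varepsilon})=F_{-n}V^\lambda\Gamma_+\cM \]
as subsheaves of $\omega_X^\GR$.
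\end{thm}

Here is the argument. Fix a positive rational number $\alpha=q/N$, and let $Z$ be the closure of
\[ \{(x,z,u)\mid u\neq0,\ f_i(x)=z_iu^N\text{ for all }i\}\subseteq X\times\A^r_z\times\A^1_u. \]
A section $\eta$ of $\omega_X^\GR$ gives a rational form $\widetilde\eta=\eta\wedge u^{-q}\frac{du}{u}$ on $Z$. We show that
\[ \eta\in V^{>\alpha}\iff\widetilde\eta\in V^{>0}\iff\widetilde\eta\in\omega_Z^\GR\iff\eta\in\cJ(\omega_X,\fra^\alpha), \]
where the second $V$-filtration is taken along $\{u=0\}$. The first equivalence is the substitution $t_i=z_iu^N$ in a functional equation. The second is read off from the definition of a Hodge module, given \eqref{eq-intro} for $Z$. The third comes from integrating $|u|^{-2q-2}$ over an annulus. All values of $r$ are treated at once, and the position of the singular locus of $X$ relative to $V(\fra)$ plays no role.

\begin{rmk}\label{rmk-compare}
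The proof in \cite{Dirks}, which follows \cite{BS,BMS}, computes the $V$-filtration on a log resolution and pushes it forward. It uses
\begin{enumerate}
\item the description of the $V$-filtration along a normal crossing divisor;
\item a reduction from $r$ functions to one, through the total space of a line bundle;
\item the bistrictness of direct images for $F$ and $V$ in codimension $r$ \cite[Prop.~3.2]{BMS};
\item the commutation of vanishing cycles with direct images, to discard summands with smaller support.
\end{enumerate}
None of these steps occurs below. Our proof is not free of Hodge theory. Beyond the basic formalism of Hodge modules, it uses the identification \eqref{eq-intro}, for $X$ and for $Z$. That identification involves neither an ideal nor a $V$-filtration, and it is already needed to state the theorem. Lemma~\ref{lem-GR} recalls how it follows from Saito's direct image theorem, on which \cite{Dirks} also relies.
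\end{rmk}

\begin{rmk}\label{rmk-credit}
For $N=1$ our construction is Verdier's specialization \cite{Verdier}, and Lemma~\ref{lem-substitution} is a weighted version of \cite[Prop.~2.7]{BMS}. In that case $Z$ is the spectrum of the extended Rees algebra of $\fra$, and Lemma~\ref{lem-annulus} corresponds to the exponent zero case of a formula of Ajit \cite[Thm.~B]{Ajit}, proved for normal rings by toric methods. Dirks derives Ajit's formula for positive exponents \emph{from} Theorem~\ref{thm-main}, by applying the theorem both to $X$ and to the deformation. This derivation is the closest antecedent of our proof. Our observation is that it can be reversed once $u$ is replaced by $u^N$: every rational exponent on $X$ then corresponds to the exponent zero on some $Z$, where the definition of a Hodge module applies.

Extracting a root to handle a rational exponent is a familiar device; see \cite{MP} for its use with Hodge ideals. In the same spirit, for $r=1$ Davis and Yang \cite{DY1} relate $V^{>\alpha}$ to the Hodge filtration of a minimal extension twisted by $f^{-\alpha}$. A different passage from an ideal to a hypersurface, for Bernstein--Sato polynomials, appears in \cite{Mus,DP}. For smooth $X$ and $r=1$, Dirks and \Mustata\ \cite{DM} reproved the Budur--Saito theorem by extending the Kashiwara--Lichtin bounds on roots of $b$-functions. See also \cite{DLY} for an analytic description of the $V$-filtration in that setting, and \cite{DY2} for a multivariate Budur--Saito theorem.
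\end{rmk}

\medskip
\noindent\textbf{Outline.} Section~\ref{sec-prelim} fixes conventions and recalls four standard facts, with their short proofs. Theorem~\ref{thm-main} is proved in Section~\ref{sec-proofs}. Section~\ref{sec-examples} carries out the construction in two simple cases.

\section{Preliminaries}\label{sec-prelim}

Nothing in this section is new. All $\cD$-modules are algebraic right $\cD$-modules, and filtrations are indexed as in \cite{Dirks}. On an affine variety we identify a quasi-coherent sheaf with its module of global sections.

\subsection{Multiplier modules}
Let $\pi\colon X'\to X$ be a log resolution of $(X,\fra)$, with $\fra\cO_{X'}=\cO_{X'}(-G)$. For $\alpha\geq0$, set
\[ \cJ(\omega_X,\fra^\alpha)=\pi_*\omega_{X'}(-\lfloor\alpha G\rfloor)\subseteq\pi_*\omega_{X'}=\omega_X^\GR. \]
These are sheaves of rational $n$-forms on $X$. For such a form $\eta$, let $|\eta|^2$ be the positive measure $(\sqrt{-1})^{n^2}\eta\wedge\overline\eta$ on the open subset of $X_{\rm reg}$ where $\eta$ is regular, extended by zero to $X$. Proper closed subvarieties have measure zero. We put $|f|^2=\sum_i|f_i|^2$.

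\begin{lem}[{cf.\ \cite[\S9.3.D]{Laz}}]\label{lem-L2}
A rational $n$-form $\eta$ is a global section of $\cJ(\omega_X,\fra^\alpha)$ if and only if $\int_K|f|^{-2\alpha}|\eta|^2<\infty$ for every compact $K\subseteq X^{\rm an}$. In particular, it is a global section of $\omega_X^\GR$ if and only if $\int_K|\eta|^2<\infty$ for every such $K$.
\end{lem}
\begin{proof}
As $\pi$ is proper and birational, the condition says that $|f|^{-2\alpha}|\eta|^2$ is locally integrable on $X'$. At a general point of a prime divisor $E\subseteq X'$, this means $\ord_E\eta-\alpha\,\ord_EG>-1$, that is, $\ord_E\eta\geq\lfloor\alpha\,\ord_EG\rfloor$. Conversely, if this holds for all $E$, then in coordinates adapted to $G$ the density is locally bounded by a multiple of $\prod_i|x_i|^{-2c_i}$ with all $c_i<1$. This is locally integrable.
\end{proof}

\subsection{$V$-filtrations and $b$-functions}
Let $T=Y\times\A^r_t$ with $Y$ smooth and affine, and let $\theta_t=\sum_it_i\de_{t_i}$. The space $V^k\cD_T$ is spanned by the operators $Pt^\mu\de_t^\nu$ with $P\in\cD_Y$ and $|\mu|-|\nu|\geq k$.

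Let $\cK$ be a $\cD_T$-module underlying a mixed Hodge module. Its $V$-filtration along $Y\times\{0\}$ is decreasing, exhaustive, discretely and left-continuously indexed by $\Q$, and good with respect to $V^\bullet\cD_T$. It is normalized so that $\theta_t+\beta$ is nilpotent on $\Gr_V^\beta\cK=V^\beta\cK/V^{>\beta}\cK$. The \emph{$b$-function} of $m\in\cK$ is the monic generator $b_m(s)$ of the ideal of polynomials $b(s)$ with
\[ m\cdot b(\theta_t)\in m\cdot V^1\cD_T. \]

\begin{lem}[{\cite{Sabbah}, \cite[(2.1.3)]{BMS}}]\label{lem-roots}
The polynomial $b_m(s)$ exists and has rational roots. We have $m\in V^{>\alpha}\cK$ if and only if all of these roots are less than $-\alpha$.
\end{lem}
\begin{proof}
By the Artin--Rees property of good filtrations, $m\cD_T\cap V^\gamma\cK\subseteq m\cdot V^1\cD_T$ for $\gamma\gg0$; see \cite[(2.1.2)]{BMS}. If $m\in V^{>\alpha}\cK$, a product of factors $\theta_t+\beta$ with rational $\beta>\alpha$ sends $m$ into $V^\gamma\cK$. So $b_m(s)$ exists and divides the product of the corresponding factors $s+\beta$. If $m\notin V^{>\alpha}\cK$, then $m$ has a non-zero class in $\Gr_V^\beta\cK$ for some $\beta\leq\alpha$. This class is killed by $b_m(\theta_t)$ and by a power of $\theta_t+\beta$, so $b_m(-\beta)=0$.
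\end{proof}

\subsection{Hodge modules}
Let $Z$ be a reduced and irreducible closed subvariety, of dimension $d$, of a smooth variety $W$. Let $(\cM_Z,F)$ be the filtered $\cD_W$-module of ${\rm IC}_Z^H$. Away from $Z_{\rm sing}$ it is the direct image of $\omega_{Z_{\rm reg}}$, whose lowest Hodge piece is $F_{-d}=\omega_{Z_{\rm reg}}$.

\begin{lem}[{Saito \cite{SaitoKollar}; see also \cite[Prop.~2.1]{KLS}}]\label{lem-GR}
We have $F_{-d-1}\cM_Z=0$, and the identification over $Z_{\rm reg}$ extends to $F_{-d}\cM_Z=\omega_Z^\GR$.
\end{lem}
\begin{proof}
Let $\rho\colon Z'\to Z\subseteq W$ be a projective resolution which is an isomorphism over $Z_{\rm reg}$. By the direct image theorem \cite[Thm.~1]{SaitoMHP}, the filtered complex $\rho_+(\omega_{Z'},F)$ is strict and its cohomology modules underlie pure Hodge modules. The filtration on this complex starts with $F_{-d}=R\rho_*\omega_{Z'}$, so the one on $\cH^0\rho_+\omega_{Z'}$ starts with $F_{-d}=\omega_Z^\GR$. The decomposition by strict support reads $\cH^0\rho_+\omega_{Z'}=\cM_Z\oplus\cM'$, as filtered modules, with $\cM'$ supported on $Z_{\rm sing}$. Since $\omega_Z^\GR$ is a torsion-free $\cO_Z$-module, $F_{-d}\cM'=0$.
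\end{proof}

Suppose now that $W=W_0\times\A^1_u$ is affine and that $Z\not\subseteq\{u=0\}$. Take $V$-filtrations along $\{u=0\}$. As $\cM_Z$ has strict support $Z$, it embeds in $\cM_Z[u^{-1}]$, and for all $p$ we have
\begin{align}
(F_pV^\beta\cM_Z)\cdot u&=F_pV^{\beta+1}\cM_Z&&\text{for }\beta>0,\label{eq-axiomA}\\
(F_{p-1}\Gr_V^{\beta+1}\cM_Z)\cdot\de_u&=F_p\Gr_V^\beta\cM_Z&&\text{for }\beta\leq0.\label{eq-axiomB}
\end{align}
For $\beta\neq0$ these conditions are part of the definition of a Hodge module. For $\beta=0$, the map in \eqref{eq-axiomB} is the morphism ${\rm can}$, which is strict for $F$, and is surjective because of the strict support. See \cite[3.2.1--3.2.3 and \S5.1]{SaitoMHP}. The next lemma is the lowest step of Saito's formula, given there, for $F$ in terms of its restriction to $\{u\neq0\}$.

\begin{lem}\label{lem-zero}
Inside $\cM_Z[u^{-1}]$ we have $\omega_Z^\GR=\omega_Z^\GR[u^{-1}]\cap V^{>0}(\cM_Z[u^{-1}])$.
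\end{lem}
\begin{proof}
By Kashiwara's equivalence, $\cM_Z[u^{-1}]/\cM_Z=\bigoplus_{j\geq0}\cQ\,\de_u^j$ with $\cQ u=0$. The operator $u\de_u$ acts on the $j$-th summand by $j$, so this quotient has $V^{>0}=0$. Since $V^{>0}$ is an exact functor, $V^{>0}(\cM_Z[u^{-1}])=V^{>0}\cM_Z$.

As $F_{-d-1}\cM_Z=0$, condition \eqref{eq-axiomB} gives $F_{-d}\Gr_V^\beta\cM_Z=0$ for all $\beta\leq0$. Hence $\omega_Z^\GR=F_{-d}\cM_Z\subseteq V^{>0}\cM_Z$. Conversely, let $e\in V^{>0}\cM_Z$ satisfy $eu^k\in F_{-d}\cM_Z$ for some $k\geq0$. By \eqref{eq-axiomA}, $eu^k=e'u^k$ for some $e'\in F_{-d}\cM_Z$, and then $e=e'$.
\end{proof}

\section{Proofs}\label{sec-proofs}

Theorem~\ref{thm-main} is local on $Y$, so we assume that $Y$ is affine. Put $T=Y\times\A^r_t$ and $\cB=\Gamma_+\cM$. Thus $\cB$ is the intersection complex module of $\Gamma(X)\cong X$, and $F_{-n}\cB=\omega_X^\GR$.

Fix positive integers $q$ and $N$, and let $\alpha=q/N$. Let $W=Y\times\A^r_z\times\A^1_u$. The substitution
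\[ t_i=z_iu^N \]
identifies the open set $\{u\neq0\}\subseteq W$ with $T\times\Gm$. Let $Z\subseteq W$ be the closure of $\Gamma(X)\times\Gm$, with its reduced structure. It is irreducible of dimension $n+1$, and $Z\cap\{u\neq0\}=\Gamma(X)\times\Gm$. The restriction of $\cM_Z$ to $\{u\neq0\}$ is therefore $\cB\boxtimes\omega_{\Gm}$, as a filtered module. Taking sections, we get
\begin{equation}\label{eq-grading}
\cM_Z[u^{-1}]=\bigoplus_{k\in\Z}\cB\,u^k\frac{du}{u},\qquad
\omega_Z^\GR[u^{-1}]=\bigoplus_{k\in\Z}\omega_X^\GR\,u^k\frac{du}{u}.
\end{equation}
For $m\in\cB$, define
\[ \widetilde m=m\,u^{-q}\frac{du}{u}\in\cM_Z[u^{-1}]. \]
If $\eta\in\omega_X^\GR$, then $\widetilde\eta\in\omega_Z^\GR[u^{-1}]$ is the rational form $\eta\wedge u^{-q}\frac{du}{u}$, as one sees over $X_{\rm reg}\times\Gm$.

\begin{lem}\label{lem-substitution}
For $m\in\cB$, we have $m\in V^{>\alpha}\cB$ if and only if $\widetilde m\in V^{>0}(\cM_Z[u^{-1}])$.
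\end{lem}
\begin{proof}
Let $\theta_u=u\de_u$ be the Euler field of $u$ with $z$ held fixed, and let $\xi$ be the Euler field of $u$ with $t$ held fixed. On $\{u\neq0\}$ we have
\[ z_i=t_iu^{-N},\qquad\de_{z_i}=\de_{t_i}u^N,\qquad\theta_u=\xi+N\theta_t=\xi+N\sum_iz_i\de_{z_i}. \]
The field $\xi$ acts on $\cB\,u^k\frac{du}{u}$ by the scalar $-k$. So for any polynomial $b(s)$,
\begin{equation}\label{eq-left}
\widetilde m\cdot b(\theta_u)=\bigl(m\cdot b(N\theta_t+q)\bigr)\,u^{-q}\frac{du}{u}.
\end{equation}

The space $V^1\cD_W=\sum_{j\geq1}\cD_{Y\times\A^r_z}[\theta_u]\,u^j$ is spanned by the operators $\xi^\ell Pz^\mu\de_z^\nu u^j$ with $P\in\cD_Y$, $\ell\geq0$ and $j\geq1$. Such an operator sends $\widetilde m$ to
\[ q^\ell\,\bigl(m\cdot Pt^\mu\de_t^\nu\bigr)\,u^{-q+j-N(|\mu|-|\nu|)}\frac{du}{u}, \]
which lies in a single summand of \eqref{eq-grading}. The exponent of $u$ is $-q$ exactly when $j=N(|\mu|-|\nu|)$. There is such a $j\geq1$ exactly when $|\mu|-|\nu|\geq1$, which is the condition defining $V^1\cD_T$. Hence
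\begin{equation}\label{eq-right}
\bigl(\widetilde m\cdot V^1\cD_W\bigr)\cap\cB\,u^{-q}\frac{du}{u}=\bigl(m\cdot V^1\cD_T\bigr)\,u^{-q}\frac{du}{u}.
\end{equation}

By \eqref{eq-left} and \eqref{eq-right}, we have $\widetilde m\cdot b(\theta_u)\in\widetilde m\cdot V^1\cD_W$ if and only if $m\cdot b(N\theta_t+q)\in m\cdot V^1\cD_T$. Thus the roots of $b_{\widetilde m}(s)$ are the numbers $N\sigma+q$, where $\sigma$ runs over the roots of $b_m(s)$. Since $N\sigma+q<0$ if and only if $\sigma<-\alpha$, Lemma~\ref{lem-roots} gives the claim.
\end{proof}

\begin{lem}\label{lem-annulus}
For $\eta\in\omega_X^\GR$, we have $\widetilde\eta\in\omega_Z^\GR$ if and only if $\eta\in\cJ(\omega_X,\fra^\alpha)$.
\end{lem}
\begin{proof}
For $K\subseteq X^{\rm an}$ compact and $R>0$, the set
\[ K_R=\{(x,z,u)\in Z\mid x\in K,\ |z|\leq R,\ |u|\leq R\} \]
is compact, and every compact subset of $Z^{\rm an}$ lies in a set of this form. We may discard the null set $\{u=0\}$. On its complement $z=f(x)/u^N$, so $K_R$ is described by
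\[ x\in K,\qquad\bigl(|f(x)|/R\bigr)^{1/N}\leq|u|\leq R. \]
Integrating first in $u$, we obtain
\[ \int_{K_R}|\widetilde\eta|^2=C\int_K\max\bigl\{R^{2\alpha}|f|^{-2\alpha}-R^{-2q},\,0\bigr\}\,|\eta|^2 \]
for a constant $C>0$. The maximum differs from $R^{2\alpha}|f|^{-2\alpha}$ by at most $R^{-2q}$, and $\int_K|\eta|^2<\infty$ because $\eta\in\omega_X^\GR$. So the left side is finite if and only if $\int_K|f|^{-2\alpha}|\eta|^2$ is finite. Now apply Lemma~\ref{lem-L2} on $Z$ and on $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\eta\in\omega_X^\GR=F_{-n}\cB$. Lemmas~\ref{lem-substitution}, \ref{lem-zero} and \ref{lem-annulus}, in this order, give
\[ \eta\in V^{>\alpha}\cB\iff\widetilde\eta\in V^{>0}(\cM_Z[u^{-1}])\iff\widetilde\eta\in\omega_Z^\GR\iff\eta\in\cJ(\omega_X,\fra^\alpha). \]
Hence $F_{-n}V^{>\alpha}\cB=\cJ(\omega_X,\fra^\alpha)$ for every rational $\alpha>0$.

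Now let $\lambda>0$. For all sufficiently small $\varepsilon>0$ we have $V^{>\lambda-\varepsilon}\cB=V^\lambda\cB$, and the divisor $\lfloor(\lambda-\varepsilon)G\rfloor$ does not depend on $\varepsilon$. Choosing such an $\varepsilon$ with $\alpha=\lambda-\varepsilon$ positive and rational finishes the proof.
\end{proof}

\section{Examples}\label{sec-examples}

In both examples, the condition $\widetilde\eta\in\omega_Z^\GR$ can be checked by inspection.

\begin{eg}
Let $X=Y=\A^r$ and $f_i=x_i$. Then $Z=\{x_i=z_iu^N\}$ is an affine space with coordinates $(z,u)$. For $\eta=x^\mu\,dx_1\wedge\dots\wedge dx_r$ we find
\[ \widetilde\eta=z^\mu u^{N(|\mu|+r)-q-1}\,dz_1\wedge\dots\wedge dz_r\wedge du. \]
This form is regular if and only if $\alpha<|\mu|+r$, in agreement with the usual formula for the multiplier ideals of a point.
\end{eg}

\begin{eg}
Let $X=V(y^2-x^3)\subseteq\A^2$ and $f=y$. In terms of the normalization $(x,y)=(\tau^2,\tau^3)$, we have $\omega_X^\GR=\C[\tau]\,d\tau$. Write $\alpha=q/N$ with $N=3N'$. The variety $Z$ is not normal. Its normalization is the plane with coordinates $(w,u)$, where $\tau=wu^{N'}$ and $z=w^3$. For $\eta=\tau^kd\tau$ we find
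\[ \widetilde\eta=w^ku^{(k+1)N'-q-1}\,dw\wedge du. \]
So $\tau^kd\tau\in V^{>\alpha}\Gamma_+\cM$ if and only if $\alpha<(k+1)/3$.
\end{eg}

\end{document}
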